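# Non-isomorphic C\*-algebras with identical K-theory, via the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toms constructed a simple, separable, nuclear C\*-algebra whose matrix algebras are pairwise non-isomorphic, although they are shape equivalent and have the same Elliott invariant. We give a short proof of his full theorem. The algebras are distinguished by asking whether a positive element of trace 1/2 has a compression of norm less than 1 by a projection of trace at least 1/4. The proof of non-isomorphism uses neither characteristic classes nor the Cuntz semigroup.

## 1. Introduction

We prove the following result, which is Theorem 4.1 of [To2] together with the version stated in the introduction of that paper.

**Theorem (Toms).** *There is a simple, separable, unital, nuclear C\*-algebra $A$ such that, for all positive integers $n\ne m$:*

1. *$M_n(A)\not\cong M_m(A)$;*
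2. *$M_n(A)$ and $M_m(A)$ have the same Elliott invariant (scaled ordered K-theory, tracial state space and pairing);*
3. *$M_n(A)$ and $M_m(A)$ are shape equivalent and Morita equivalent;*
4. *$M_n(A)$ is not $\mathcal Z$-stable, and has stable rank one, real rank one and property (SP);*
5. *$(V(M_n(A)),[1])\cong(\mathbb Q^+,1)$. In particular, $K_0(M_n(A))$ is divisible and weakly unperforated.*

### Previous proofs

Toms uses Villadsen's construction [Vi] and shows that the radius of comparison satisfies $0<\operatorname{rc}(A)<\infty$. Part 1 then follows from $\operatorname{rc}(M_n(A))=\operatorname{rc}(A)/n$. The simplest route I know through the literature still has three substantial ingredients.

* **A lower bound** from characteristic classes of vector bundles over products of spheres [Vi, To1].
* **An upper bound at finite stages** from a Cuntz comparison theorem for arbitrary positive matrix-valued functions [To3, To4].
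* **Lower semicontinuity of $\operatorname{rc}$ under inductive limits.** In [To2] this requires an extra hypothesis, which is verified by analysing the traces of $A$. Blackadar, Robert, Tikuisis, Toms and Winter [BRTTW, Proposition 3.2.4] removed the hypothesis, using an algebraic reformulation of $\operatorname{rc}$ and continuity of the functor $\mathrm{Cu}$.

Alternatively, Elliott, Li and Niu [ELN] compute $\operatorname{rc}$ exactly for Villadsen algebras from Chern classes and Niu's mean dimension bound. Elliott and Niu [EN] recently extended this computation to all simple unital diagonal AH algebras. Uncountable families with a common Elliott invariant are constructed in [To4, HP].

### What is new

The contribution of this paper is the proof. Throughout, *trace* means tracial state. We replace the radius of comparison by the following property of a unital C\*-algebra $B$.

> **(P)** If $a\in B$ is positive and $\tau(a)\le 1/2$ for every trace $\tau$, then there is a projection $p\in B$ such that $\|pap\|<1$ and $\tau(p)\ge 1/4$ for every trace $\tau$.

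We show that $A$ fails (P), while large matrix algebras over $A$ have it. Each of the three ingredients is replaced or removed.

* The characteristic class calculation is replaced by one application of the ordinary Borsuk–Ulam theorem to an explicit map (Lemma 1). I know of no earlier argument of this kind for these algebras.
* The comparison theorem is replaced by the construction of a nowhere vanishing vector field (Lemma 2).
* No semicontinuity theorem is needed. Property (P) involves only norms and traces, which, unlike dimension functions, are norm continuous.

Failure of (P) also rules out real rank zero and $\mathcal Z$-stability. We do not compute the radius of comparison, since the theorem does not require it.

The form of the construction is Villadsen's, and the use of contractible spaces is Toms's. Lemma 2 adapts the classical general position argument for splitting off trivial subbundles. The rescaling in Corollary 5 is the idea behind Murray and von Neumann's fundamental group.

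Sections 2–4 prove part 1 from textbook facts alone. Section 5 proves the remaining assertions, quoting only general results on shape, real rank and $\mathcal Z$-stability. No result about Villadsen algebras is assumed.

## 2. Two lemmas on matrix-valued functions

Write $\operatorname{Tr}$ for the usual matrix trace and $\operatorname{tr}$ for the normalised one. Let
$$D=\{x\in M_2 : x\ge 0,\ \operatorname{Tr}x=1\}.$$
This is a compact convex set of real dimension 3. Since $D^N$ is contractible, every projection in $M_M(C(D^N))$ is homotopic, and hence unitarily equivalent, to a constant projection.

The Borsuk–Ulam theorem says that a continuous odd map $S^n\to\mathbb R^k$ has a zero whenever $k\le n$.

**Lemma 1.** *Let $a\in M_M(C(D^N))$, where $M\ge 2N$. Suppose that the upper left $2N\times 2N$ corner of $a(x_1,\dots,x_N)$ is $\operatorname{diag}(x_1,\dots,x_N)$. If $p\in M_M(C(D^N))$ is a projection with $\operatorname{rank}(1-p)<2N$, then $\|pap\|\ge1$.*

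*Proof.* Let $r=\operatorname{rank}(1-p)$. Since $1-p$ is equivalent to a constant projection, there is a continuous $v:D^N\to M_{r\times M}$ with $v^*v=1-p$.

Fix $\delta>0$ and define $\rho:\mathbb C^2\to D$ by
$$\rho(w)=\frac{ww^*+\delta 1_2}{|w|^2+2\delta}.$$
This map is continuous and even, and
$$\langle\rho(w)w,w\rangle=|w|^2-\frac{\delta|w|^2}{|w|^2+2\delta}\ge|w|^2-\delta .$$

For a unit vector $z=(z_1,\dots,z_N)\in(\mathbb C^2)^N\subseteq\mathbb C^M$, put $x(z)=(\rho(z_1),\dots,\rho(z_N))$. Then
$$z\longmapsto v(x(z))\,z$$
is a continuous odd map $S^{4N-1}\to\mathbb C^r$. As $2r<4N$, it vanishes at some $z$. For this $z$ we have $p(x(z))z=z$, so
$$\|pap\|\ \ge\ \langle a(x(z))z,z\rangle=\sum_{j=1}^N\langle\rho(z_j)z_j,z_j\rangle\ \ge\ 1-N\delta .$$
Let $\delta\to0$. ∎

**Lemma 2.** *Let $Y\subseteq\mathbb R^d$ be compact, and let $h\in M_M(C(Y))$ have rank at least $k$ at every point. Then there is a projection $p\in M_M(C(Y))$ with $\operatorname{ran}p(y)\subseteq\operatorname{ran}h(y)$ and $\operatorname{rank}p(y)\ge k-d/2$ for all $y$.*

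*Proof.* We use induction on the integer $k$. If $2k\le d$, take $p=0$. Suppose $2k>d$. We first find $v\in C(Y,\mathbb C^M)$ such that $hv$ vanishes nowhere.

Cover $Y$ by finitely many compact sets $K$, on each of which some fixed $k$ rows of $h$ are linearly independent. Fix one $K$, and let $g:K\to M_{k\times M}$ consist of these rows. The bounded linear map
$$C(Y,\mathbb C^M)\to C(K,\mathbb C^k),\qquad v\mapsto g\,v|_K,$$
is onto, since a Tietze extension of $g^*(gg^*)^{-1}w$ is a preimage of $w$. It is therefore open.

The nowhere vanishing functions form an open subset of $C(K,\mathbb C^k)$. They are also dense. Indeed, approximate a given function by a polynomial map $\mathbb R^d\to\mathbb C^k$. The image of this map has measure zero because $d<2k$, so we can subtract an arbitrarily small vector outside the image.

Thus $hv$ has no zero on $K$ for all $v$ in a dense open set. Intersecting these finitely many sets gives the required $v$.

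Let $q(y)$ be the projection onto the line spanned by $h(y)v(y)$. The range of $(1-q(y))h(y)$ is the orthogonal complement of this line in $\operatorname{ran}h(y)$, so it has dimension at least $k-1$. Apply the inductive hypothesis to $(1-q)h$, and add $q$ to the resulting projection. ∎

## 3. The algebras

For $i\ge1$ put $\ell_i=(i+3)^2$, and define
$$m_1=2,\qquad N_1=1,\qquad m_{i+1}=\ell_im_i,\qquad N_{i+1}=(\ell_i-1)N_i .$$
Every positive integer divides $m_i$ for all large $i$. Also
$$\frac{2N_i}{m_i}=\prod_{k=4}^{i+2}\Big(1-\frac1{k^2}\Big)=\frac34\cdot\frac{i+3}{i+2},$$
so
$$\tfrac34m_i<2N_i\le m_i. \tag{1}$$

Let $X_i=D^{N_i}$. Then $X_{i+1}=X_i^{\ell_i-1}$, with coordinate projections $\pi_1,\dots,\pi_{\ell_i-1}$ onto $X_i$. Choose a sequence $(\xi_i)$ in $D^{\mathbb N}$ all of whose tails are dense. Let $y_i\in X_i$ consist of the first $N_i$ coordinates of $\xi_i$.

Fix a rational number $t>0$. For all $i$ large enough that $tm_i$ is an integer, put $B_i=M_{tm_i}(C(X_i))$, and define unital embeddings $\varphi_i:B_i\to B_{i+1}$ by
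$$\varphi_i(f)=\operatorname{diag}\big(f\circ\pi_1,\dots,f\circ\pi_{\ell_i-1},\,f(y_i)\big).$$
Let $A_t=\varinjlim(B_i,\varphi_i)$. This algebra is separable, unital and nuclear. We regard $B_i$ as a subalgebra of $A_t$ and call it *stage $i$*. The algebra of the theorem is $A=A_1$.

**Traces.** Given a trace on $B_i$ for each large $i$, extend each one to a state on $A_t$. Any weak\* cluster point of these states is a trace. In particular, $A_t$ has traces.

**Projections.** Projections over $C(X_i)$ are classified by rank, and $K_1(C(X_i))=0$. The map $\varphi_i$ multiplies ranks by $\ell_i$. Continuity of $V$ and $K_1$ therefore gives
$$(V(A_t),[1])\cong(\mathbb Q^+,1),\qquad K_1(A_t)=0. \tag{2}$$
Here a projection $p\in B_i$ has class $[p]=\operatorname{rank}(p)/(tm_i)$.

Every projection $p\in A_t$ is a norm limit of finite-stage projections unitarily equivalent to it. Hence $p$ is unitarily equivalent to a constant projection at some stage, and $\tau(p)=[p]$ for every trace $\tau$. Every rational number in $[0,1]$ occurs as $[p]$.

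**Matrix algebras and corners.** Write block diagonal matrices as $\operatorname{diag}(f_1,\dots,f_\ell)=\sum_j f_j\otimes e_{jj}$. Then $\varphi_i(c\otimes f)=c\otimes\varphi_i(f)$ for every constant matrix $c$. Consequently
$$A_t\cong M_{tm_i}\otimes A_{1/m_i},$$
where the first factor is the algebra of constant functions at stage $i$. It follows that, for every $n\ge 1$ and every nonzero projection $p\in A_t$,
$$M_n(A_t)\cong A_{nt},\qquad pA_tp\cong A_{[p]t}. \tag{3}$$

## 4. Non-isomorphism

**Proposition 3.** *Let $a\in M_2(C(D))\subseteq A_1$ be the positive element $a(x)=x$. Then $\tau(a)=1/2$ for every trace $\tau$, and $\|pap\|\ge1$ for every projection $p\in A_1$ with $[p]\ge1/4$. In particular, $A_1$ fails* (P).

*Proof.* A trace on $M_2(C(D))$ is the integral of $\operatorname{tr}$ against a probability measure on $D$. Hence $\tau(a)=1/2$.

By approximation, we may assume that $p$ lies in some stage $i$. At that stage $a$ is block diagonal with $2\times2$ blocks. By induction on $i$, each of the $N_i$ coordinates of $X_i=D^{N_i}$ occurs as a block. By (1),
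$$\operatorname{rank}(1-p)\le\tfrac34m_i<2N_i.$$
After a permutation of the basis, Lemma 1 applies. ∎

**Proposition 4.** *If $t\ge9$, then $A_t$ has* (P).

*Proof.* Let $a\in A_t$ be positive, with $\tau(a)\le1/2$ for all traces $\tau$. Choose a positive finite-stage element $b$ with $\|a-b\|<1/10$. Then $\tau(b)<3/5$ for all $\tau$.

At some stage $i$ we have $\operatorname{tr}b(x)<3/5$ for all $x\in X_i$. Otherwise every late stage would have a trace with value at least $3/5$ at $b$, and a cluster point would give such a trace on $A_t$.

Put $M=tm_i$. Since $\frac23\cdot\frac9{10}=\frac35$, fewer than $2M/3$ eigenvalues of $b(x)$ are at least $9/10$. So $h=(9/10-b)_+$ has rank greater than $M/3$ everywhere. The space $X_i$ embeds in $\mathbb R^d$, where by (1)
$$d=3N_i\le\tfrac32m_i\le M/6.$$
Lemma 2 gives a projection $p\in B_i$ of rank at least $M/3-M/12=M/4$, whose range at each $x$ lies in the spectral subspace of $b(x)$ for $[0,9/10)$. Thus $[p]\ge1/4$ and $\|pbp\|\le9/10$, so $\|pap\|<1$. ∎

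**Corollary 5.** *If $s<t$ are positive rationals, then $A_s\not\cong A_t$.*

*Proof.* Suppose that $\theta:A_s\to A_t$ is an isomorphism. Evaluating a trace shows that $[\theta(p)]=[p]$ for every projection $p$. By (3), passing to corners and then to matrix algebras gives $A_{rs}\cong A_{rt}$ for every rational $r>0$. With $\lambda=t/s>1$, we obtain
$$A_1\cong A_\lambda\cong A_{\lambda^2}\cong\cdots.$$
Once $\lambda^k\ge9$, this contradicts Propositions 3 and 4. ∎

Since $M_n(A)\cong A_n$, part 1 of the theorem is proved. Part 5 follows from (2).

## 5. The remaining properties

We prove the other assertions for all the algebras $A_t$.

### The Elliott invariant and Morita equivalence

By (3), $M_n(A_s)\cong M_m(A_t)$ whenever $ns=mt$. So any two of the algebras are Morita equivalent and have affinely homeomorphic trace spaces. By (2), each has scaled ordered $K_0$-group $(\mathbb Q,\mathbb Q^+,1)$ and trivial $K_1$. Every trace induces the inclusion $\mathbb Q\to\mathbb R$ on $K_0$, so the pairings agree as well. This proves part 2.

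### Shape equivalence

We use the standard criterion [Bl, Theorem 4.8]. Two inductive sequences $(F_i)$ and $(B_i)$ of separable C\*-algebras have shape equivalent limits if there are \*-homomorphisms $\alpha_i:F_i\to B_i$ and $\beta_i:B_i\to F_{i+1}$ such that $\beta_i\alpha_i$ and $\alpha_{i+1}\beta_i$ are homotopic to the connecting maps.

Let $F_i\subseteq B_i$ be the constant functions. Then $\varphi_i(F_i)\subseteq F_{i+1}$, and $\varinjlim F_i$ is the universal UHF algebra, whatever the value of $t$. Let $\alpha_i$ be the inclusion, and put $\beta_i(f)=\varphi_i(f(y_i))$. Then $\beta_i\alpha_i=\varphi_i|_{F_i}$. Contracting $X_i$ to $y_i$ gives a homotopy from $\varphi_i$ to $\alpha_{i+1}\beta_i$.

So every $A_t$ is shape equivalent to the universal UHF algebra. This completes part 3.

### Simplicity and property (SP)

An element $f\in B_i$ is block diagonal at every later stage, with blocks of size $tm_i$. The points $y_j$ were chosen to give the following.

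> **(∗)** If $U\subseteq X_i$ is open and nonempty, then at sufficiently late stages arbitrarily many of these blocks are constant, with value $f(y)$ for some $y\in U$.

To see this, choose $j\ge i$ such that the first $N_i$ coordinates of $\xi_j$ form a point $y\in U$. At stage $j$, the first block is $f$ evaluated at the first $N_i$ coordinates. So the constant block $f(y)$ appears at stage $j+1$. Each later map $\varphi_k$ repeats every constant block $\ell_k$ times.

Now let $a\in A_t$ be positive of norm one. Choose a positive $f$ in some $B_i$ with $\|a-f\|<1/4$, and apply (∗) to $U=\{x:\|f(x)\|>1/2\}$. An eigenvector for the largest eigenvalue of $f(y)$ gives a constant rank one projection $e$ at a later stage with $efe\ge e/2$. Hence $eae\ge e/4$, so $eae$ is invertible in $eA_te$.

The ideal generated by $a$ therefore contains $e$. It then contains $1$, since $e$ lies in a unital copy of a full matrix algebra. Thus $A_t$ is simple.

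Moreover, $w=a^{1/2}(eae)^{-1/2}$ satisfies $w^*w=e$. So $ww^*$ is a nonzero projection in $\overline{aA_ta}$, which proves (SP).

### Stable rank one

We use the familiar reduction to a nilpotent element; compare [EHT]. It suffices to approximate a non-invertible $f\in B_i$ by invertible elements of $A_t$.

Let $\varepsilon>0$ and $M=tm_i$. The set $U$ of points $x$ at which $f(x)$ has distance less than $\varepsilon$ from a singular matrix is open and nonempty. By (∗), after passing to a later stage and perturbing by less than $\varepsilon$, we may assume that $M$ of the blocks of $f$ are constant and singular.

Apply the singular value decomposition to these $M$ blocks, and permute the basis to bring one zero singular value from each to the front. This gives constant unitaries $u,v$ such that
$$g=ufv=\operatorname{diag}(0_M,g_1,\dots,g_r),$$
where every $g_j$ has size at most $M$. The first $M$ columns of $g$ vanish, and its $(j,k)$ entry vanishes whenever $k-j\ge M$.

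Moving the first $M$ columns to the end therefore gives a strictly lower triangular matrix $gw$, where $w$ is a permutation matrix. Being nilpotent, $gw$ is the limit of the invertible elements $gw+\eta1$ as $\eta\downarrow0$. So the perturbed $f$ is a limit of invertible elements. As $\varepsilon$ was arbitrary, $A_t$ has stable rank one.

### Real rank one

We use three facts from [BP]:

* $\operatorname{RR}(B)\le2\operatorname{sr}(B)-1$.
* Real rank zero passes to matrix algebras and corners.
* In an algebra of real rank zero, every positive element is a limit of positive elements with finite spectrum.

By the first two facts and (3), it suffices to show that $A_1$ does not have real rank zero. Suppose it does, and let $a$ be as in Proposition 3. Choose a positive $b$ with finite spectrum and $\|a-b\|<1/10$. Then $\tau(b)<3/5$ for every trace $\tau$. The spectral projection $p$ of $b$ for $[0,9/10)$ therefore satisfies $[p]>1/3$ and $\|pap\|<1$. This contradicts Proposition 3.

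### Failure of $\mathcal Z$-stability

For separable algebras, $\mathcal Z$-stability passes to matrix algebras and corners [TW, §3]. So it again suffices to treat $A_1$.

As in [To2], we use Rørdam's theorem [Rø, Corollary 4.6]. It says that if $B$ is simple, unital, exact and $\mathcal Z$-stable, and $e,h\in B$ are positive with $d_\tau(e)<d_\tau(h)$ for all traces $\tau$, then $e$ is a limit of elements $x^*hx$. Here $d_\tau(h)=\lim_k\tau(h^{1/k})$.

Suppose that $A_1$ is $\mathcal Z$-stable. Let $a$ be as in Proposition 3, put $h=(9/10-a)_+$, and let $e$ be a projection with $[e]=1/4$. Markov's inequality for the spectral measure of $a$ gives
$$d_\tau(h)\ge1-\frac{1/2}{9/10}=\frac49>\frac14=d_\tau(e).$$
So there is $x\in A_1$ with $\|x^*hx-e\|<1$. Put $c=x(ex^*hxe)^{-1/2}$, with the inverse taken in $eA_1e$, and let $w=h^{1/2}c$. Then
$$w^*w=e,\qquad w^*(9/10-a)w=c^*h^2c\ge0.$$
The projection $p=ww^*$ has $[p]=1/4$ and $\|pap\|=\|w^*aw\|\le9/10$. This contradicts Proposition 3.

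This completes part 4 and the proof of the theorem. ∎
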